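\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{A comparison proof of maximal $L^q$-regularity for Hamilton-Jacobi equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Goffi's maximal $L^q$-regularity theorem for periodic Hamilton-Jacobi equations with diffusion $(-\Delta)^s$, $s>1/2$, and growth $|Du|^\gamma$ in the gradient. The nonlinear estimates follow from one elementary minimum principle. No adjoint equation, blow-up argument or Liouville theorem is used. The proof covers every $\gamma>1$ and every finite $q>1$ above the scaling exponent $\frac{d+2s}{(2s-1)\gamma'}$, and so it also removes the restrictions of the original theorem in the regime $\gamma>2s$.
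\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35R11, 35F21, 35B65, 35B50.}

\tableofcontents

\section{Introduction}
This paper is concerned with a priori estimates for the Cauchy problem
\begin{equation}\label{hj}
\begin{cases}
\partial_tu+(-\Delta)^su+H(x,Du)=f(x,t)&\text{in }Q_T:=\T\times(0,T),\\
u(x,0)=u_0(x)&\text{in }\T:=\R^d/\Z^d,
\end{cases}
\end{equation}
where $s\in(\frac12,1]$, $f\in L^q(Q_T)$ and $H(x,p)$ grows like $|p|^\gamma$, $\gamma>1$. Maximal $L^q$-regularity means that each of the three terms on the left is bounded in $L^q(Q_T)$ in terms of the data. Two exponents govern the problem:
\[
q_0:=\frac{d+2s}{(2s-1)\gamma'},\qquad \beta_0:=2s-\frac{d+2s}{q_0}=\frac{\gamma-2s}{\gamma-1},
\]
where a prime denotes the conjugate exponent. For $H=|p|^\gamma$, the scaling $u\mapsto R^{-\beta_0}u(Rx,R^{2s}t)$ preserves the form of the equation and the $L^{q_0}$ norm of the source.

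For $s<1$, Goffi \cite[Theorem 2.6]{G} obtained maximal regularity in the range
\begin{equation}\label{range}
q>\begin{cases}
q_0&\text{if }\frac{d+6s-2}{d+2s}<\gamma\le 2s,\\[2pt]
\frac{(d+2s)(\gamma-1)}{2s-(2-2s)\gamma}\quad(>q_0)&\text{if }2s<\gamma<\frac{s}{1-s}.
\end{cases}
\end{equation}
That proof develops well-posedness and Bessel regularity for fractional Fokker-Planck equations with rough drift. It then derives integral and H\"older bounds for $u$ by Evans' adjoint method \cite{E}, and concludes with fractional Gagliardo-Nirenberg inequalities. Here we prove the theorem directly, for all $\gamma>1$ and $\max\{1,q_0\}<q<\infty$. The only external ingredients are standard bounds on the fractional heat kernel and maximal regularity for the linear operator $\cL:=\partial_t+(-\Delta)^s$.

\medskip
The argument has three steps. The first is a minimum principle: if $\cL z+A|Dz|^\gamma\ge-g$ with $g\in L^q$, and $z$ is initially nonnegative, then $-z$ lies below a heat potential of controlled size. Applied to $z=u$, this is the only nonlinear estimate needed when $\gamma<2s$.

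When $\gamma\ge2s$ we apply the same principle once more, to the function $z$ defined by
\[
u=(1-\eps)\tilde u+\eps z,\qquad \tilde u(x,t)=u\Big(x+\frac{t-t_0}{\tau}h,\,t\Big).
\]
At time $t_0+\tau$ the increment $u(x+h)-u(x)$ equals $\eps(\tilde u-z)$. We bound $\tilde u-z$ using the oscillation of $u$ at scale $|h|/\eps$. In the $C^\beta$ seminorm this gains a factor $\eps^{1-\beta}$, and a H\"older estimate with $\beta>\beta_0$ follows by absorption. No cancellation between $f$ and its translate is required.

Finally, Duhamel's formula and Chebyshev's inequality turn either estimate into a bound for $\||Du|^\gamma\|_q$ that is sublinear in $\|\cL u\|_q$, and the equation closes the estimate.

\medskip
Let us review the related literature and the origin of these ideas. For $s=1$, the stationary problem was posed by P.-L. Lions and solved by Cirant and Goffi \cite{CG1} with a Bernstein method; see \cite{CV} for a blow-up approach. The parabolic problem was treated by duality in \cite{CG2}. Cirant \cite{C} then reached the full range $q>q_0$ for $s=1$, $\gamma>2$, using oscillation estimates obtained by duality, two blow-up arguments and a Liouville theorem. Building on that work, Kong and Zeng \cite{KZ} treated $q=q_0$ for equi-integrable sources. The estimates of \cite{C,KZ} are interior ones; we address neither interior estimates nor the endpoint. For $s<1$ we are not aware of an earlier proof of the full range $q>q_0$.

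The closest argument to ours is that of \cite{C}. There the adjoint density is bent along a segment, which avoids differentiating it, and H\"older seminorms are shown to improve from large to small scales. Our function $\tilde u$ is this bending, carried out on $u$ itself. The combination $u-(1-\eps)\tilde u$ is a classical device in comparison proofs for superlinear Hamiltonians, see e.g. \cite{BP}. Inequalities like that of Lemma \ref{lemH} underlie the regularity results for nonlocal equations with continuous data in \cite{BLT,CLLT}. The barrier in our minimum principle comes from an iteration of potentials familiar from the theory of Riccati equations \cite{HMV}, after the usual splitting of the source into a bounded part and a small part. The last step follows the interpolation scheme of \cite{AC}, as do \cite{CG2,G}, and we carry it out with the weak-type semigroup argument found in \cite{Le}. Our contribution is to combine these devices so that neither duality nor compactness is needed.

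\medskip
\textit{Outline}. The results are stated in Section \ref{sec:main}, and Section \ref{sec:lin} recalls the linear theory. The minimum principle is proved in Section \ref{sec:min} and applied to \eqref{hj} in Section \ref{sec:hj}.

\section{Assumptions and main results}\label{sec:main}
Let $d\ge1$, $s\in(\frac12,1]$, $\gamma>1$ and
\[
\max\{1,q_0\}<q<\infty .
\]
We assume that $H\in C^1(\T\times\R^d)$ and that, for some $C_H>0$,
\begin{equation}\label{H1}\tag{H1}
-C_H\le H(x,p)\le C_H(1+|p|^\gamma).
\end{equation}
Only when $\gamma\ge2s$, we also assume
\begin{gather}
D_pH(x,p)\cdot p-H(x,p)\ge C_H^{-1}|p|^\gamma-C_H,\qquad |D_pH(x,p)|\le C_H(1+|p|^{\gamma-1}),\label{H2}\tag{H2}\\
|H(x,p)-H(y,p)|\le\omega(|x-y|)(1+|p|^\gamma),\label{H3}\tag{H3}
\end{gather}
where $\omega$ is nondecreasing and $\omega(0^+)=0$.

A \emph{strong solution} of \eqref{hj} is a function in
\[
\cH_q^{2s}(Q_T):=L^q(0,T;H^{2s}_q(\T))\cap W^{1,q}(0,T;L^q(\T))
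\]
that satisfies the equation a.e. and has trace $u_0$ at $t=0$. In both theorems below the above assumptions hold, and $u$ is a strong solution with
\[
\|f\|_{L^q(Q_T)}+\|u_0\|_{W^{2s-2s/q,q}(\T)}\le\Lambda .
\]
By \emph{the data} we mean $d,s,\gamma,q,T,C_H,\Lambda$ and, if $\gamma\ge2s$, the modulus $\omega$. We write $P_t=e^{-t(-\Delta)^s}$. The first theorem is an intermediate step: it bounds $u$ in a norm that is subcritical for the scaling.

\begin{thm}\label{sub}
There are $\beta\in(\beta_0,1)$ and $C>0$, depending only on the data, such that the following holds for all $t\in[0,T]$.
\begin{itemize}
\item[(A)] If $\gamma<2s$, then $\beta<0$ and $\|P_\tau u(t)\|_{\infty}\le C\tau^{\beta/2s}$ for all $\tau\in(0,1]$.
\item[(B)] If $\gamma\ge2s$, then $\beta>0$ and $\|u(t)\|_{C^\beta(\T)}\le C$.
\end{itemize}
\end{thm}

\begin{thm}[Maximal regularity]\label{main}
There is $C>0$, depending only on the data, such that
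\[
\|\partial_tu\|_{L^q(Q_T)}+\|u\|_{L^q(0,T;H_q^{2s}(\T))}+\||Du|^\gamma\|_{L^q(Q_T)}\le C .
\]
\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 2.6]{G}. Indeed, \eqref{range} implies $q>q_0>1$, and \eqref{H1}--\eqref{H2} follow at once from hypothesis (H) there. Hypothesis $(H_\alpha)$ there reads
\[
H(x,p)-H(x+\xi,p)\le C_H|\xi|^\alpha\big(|D_pH(x,p)|^{\gamma'}+1\big),
\]
and together with \eqref{H2} it gives \eqref{H3} with $\omega(\rho)=C(C_H,\gamma)\rho^\alpha$. Any $\alpha>0$ is admissible for us. We do not need the convexity of $H$, or assumption (I) of \cite{G} on the dual problem. No result of \cite{G} is used below.
\end{rem}

\section{Functional spaces and linear estimates}\label{sec:lin}
The letter $C$ denotes constants depending only on the data; further dependences are displayed. We fix, in terms of the data, an exponent $r$ with
\[
\max\{1,q_0\}<r<q,\qquad\text{and}\quad r<\tfrac{d+2s}{2s}\ \text{ if }\gamma<2s .
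\]
This is possible because $q_0<\frac{d+2s}{2s}$ when $\gamma<2s$. Then
\[
\mu:=2s-\frac{d+2s}{r}\in(\beta_0,2s)
\]
is negative if $\gamma<2s$ and positive if $\gamma\ge2s$.

\subsection{Spaces and linear maximal regularity}
Functions on $\T$ are viewed as periodic functions on $\R^d$. For $\beta\in(0,1)$ let $[v]_\beta$ be the H\"older seminorm. The standard mollification $v_R$ of $v$ at scale $R$ satisfies
\begin{equation}\label{moll}
\|v-v_R\|_\infty\le[v]_\beta R^\beta,\qquad\|Dv_R\|_\infty\le C[v]_\beta R^{\beta-1}.
\end{equation}
The Bessel potential space $H_q^{2s}(\T)$ is the domain of $(-\Delta)^s$ in $L^q(\T)$. As in \cite{G}, $W^{2s-2s/q,q}(\T)$ is the trace space $(L^q(\T),H^{2s}_q(\T))_{1-1/q,q}$. We use the following classical result; see \cite{La,HP} for zero initial data and \cite[Section 2.2]{Lu} for the trace space.

\begin{thm}\label{linear}
For $F\in L^q(Q_T)$ and $v_0\in W^{2s-2s/q,q}(\T)$, the problem $\cL v=F$, $v(0)=v_0$ has a unique solution $v\in\cH_q^{2s}(Q_T)$. It is given by Duhamel's formula $v(t)=P_tv_0+\int_0^tP_{t-\sigma}F(\sigma)\,d\sigma$, and
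\[
\|v\|_{\cH_q^{2s}(Q_T)}\le C\big(\|F\|_{L^q(Q_T)}+\|v_0\|_{W^{2s-2s/q,q}(\T)}\big).
\]
\end{thm}

\subsection{Heat potentials}
We have $P_tv=K_t*v$, where $K_t$ is the periodization of $t^{-d/2s}k(t^{-1/2s}x)$ and $k$ is a smooth probability density with $Dk\in L^1(\R^d)$, see e.g. \cite{DI}. For $j=0,1$ and $1\le\nu\le\infty$,
\begin{equation}\label{kernel}
\|D^jK_t\|_{L^\nu(\T)}\le Ct^{-\frac1{2s}\left(j+\frac d{\nu'}\right)},\qquad 0<t\le T+1 .
\end{equation}
Indeed, the case $\nu=1$ follows by scaling, the case $\nu=\infty$ from $|D^jK_t|\le\sum_{n\in\Z^d}|2\pi n|^je^{-t|2\pi n|^{2s}}$, and the others by H\"older's inequality.

On a cylinder $Q=\T\times[t_0,t_1]\subset\overline Q_T$ we set
\[
\cV F(t)=\int_{t_0}^tK_{t-\sigma}*F(\sigma)\,d\sigma,\qquad
\cI F(t)=\int_{t_0}^t|DK_{t-\sigma}|*F(\sigma)\,d\sigma ,
\]
so that $|D\cV F|\le\cI|F|$. If $F$ is bounded, then $\cV F$, $D\cV F$ and $\cI F$ are continuous, being space-time convolutions of an integrable function with a bounded one.

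\begin{lemma}
With constants $\kappa,C$ independent of $Q$,
\begin{align}
\|\cI F\|_{L^{\gamma m}(Q)}&\le\kappa\|F\|_{L^m(Q)}&&\text{for }m\in\{r,q\},\label{young}\\
\|P_\tau\cV F\|_{L^\infty(Q)}&\le C\Big(\int_\tau^{\tau+t_1-t_0}\sigma^{\frac{\mu r'}{2s}-1}d\sigma\Big)^{1/r'}\|F\|_{L^r(Q)}&&\text{for }\tau\in[0,1].\label{pot}
\end{align}
In particular, if $\mu>0$,
\begin{equation}\label{sup}
\|\cV F\|_{L^\infty(Q)}\le C(t_1-t_0)^{\mu/2s}\|F\|_{L^r(Q)} .
\end{equation}
\end{lemma}
\begin{proof}
Young's convolution inequality gives \eqref{young} provided $DK\in L^\nu(Q_T)$ for $\nu'=\gamma'm$. By \eqref{kernel} this holds if $1+d/\nu'<2s/\nu$, which is the condition $m>q_0$. Estimate \eqref{pot} is H\"older's inequality, since $\|K_\sigma\|_{r'}^{r'}\le C\sigma^{-\frac{dr'}{2sr}}=C\sigma^{\frac{\mu r'}{2s}-1}$.
\end{proof}

\section{A minimum principle with unbounded right-hand side}\label{sec:min}

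\begin{lemma}\label{minp}
Let $A,B>0$, let $z$ be smooth on $Q=\T\times[t_0,t_1]\subset\overline Q_T$, and let $g\in C(Q)$ with $\|g\|_{L^q(Q)}\le B$. Suppose that
\[
\cL z+A|Dz|^\gamma\ge-g\ \text{ in }Q,\qquad z(t_0)\ge0 .
\]
Then $z\ge-\cV G$ in $Q$ for some $G\ge0$ with $\|G\|_{L^r(Q)}\le C(A,B)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $A(2\kappa\delta)^\gamma\le\delta$, and then $M>0$ with $M^{r-q}B^q\le\delta^r$. Thus $\|(g-M)^+\|_r\le\delta$. The map
\[
\Phi(F)=(g-M)^++A\big(\min\{|Dz|,\cI F\}\big)^\gamma
\]
is order preserving, and by \eqref{young} it sends $\{F\ge0:\|F\|_r\le2\delta\}$ into itself. By monotone convergence, the iterates $\Phi^n(0)$ increase to a fixed point $F$ in this set. Since $F\le|g|+A|Dz|^\gamma$, it is bounded. Hence $\cI F$ is continuous, and so is $F=\Phi(F)$.

Set $G=F+M+1$ and $w=z+\cV G$. Suppose that $w$ has a negative minimum over $Q$, attained at $(\bar x,\bar t)$. Then $\bar t>t_0$, and $Dw=0$ at this point, so that $|Dz|=|D\cV F|\le\cI F$ there. Consequently $F=(g-M)^++A|Dz|^\gamma$ at $(\bar x,\bar t)$, and the continuous function $E=\cL z+G$ satisfies $E(\bar x,\bar t)\ge1$. As $K_\sigma$ is a nonnegative approximate identity, Duhamel's formula gives, for $\eta\downarrow0$,
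\[
w(\bar x,\bar t)=\big(P_\eta w(\bar t-\eta)\big)(\bar x)+\int_0^\eta\big(P_\sigma E(\bar t-\sigma)\big)(\bar x)\,d\sigma\ge\min_Qw+\eta+o(\eta).
\]
This is a contradiction, so $w\ge0$.
\end{proof}

\section{On fractional Hamilton-Jacobi equations}\label{sec:hj}

\subsection{Reduction to smooth solutions}
It suffices to prove Theorems \ref{sub} and \ref{main} when
\begin{equation}\label{smooth}
u\in C^\infty(\overline Q_T),\qquad T>1,\qquad u=0\ \text{ for }t\le1 .
\end{equation}
To see this, extend $u$ to negative times by $u(t)=(1+t)^+P_{-t}u_0$. By Theorem \ref{linear}, the extension belongs to $\cH_q^{2s}(\T\times(-2,T))$, and $\|\cL u\|_{L^q(\T\times(-2,0))}\le C$. It vanishes for $t\le-1$, so Duhamel's formula and \eqref{young} give $\|Du\|_{L^{\gamma q}(\T\times(-2,0))}\le C$. Hence $f:=\cL u+H(x,Du)$ has norm at most $C$ in $L^q(\T\times(-2,T))$.

Now mollify $u$ in space and time, with a kernel that uses only past values. The resulting smooth functions $u_n$ vanish for $t\le-1$ and converge to $u$ in $\cH_q^{2s}$, hence also in $C([-2,T];L^q(\T))$. By \eqref{young}, $Du_n\to Du$ in $L^{\gamma q}$. By \eqref{H1}, it follows that $f_n:=\cL u_n+H(x,Du_n)\to f$ in $L^q$. The estimates of both theorems therefore pass from $u_n$ to $u$. After translating time by $2$, and enlarging $T$ and $\Lambda$ accordingly, $u_n$ satisfies \eqref{smooth}.

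From now on we assume \eqref{smooth}. In particular, $f$ is continuous.

\subsection{Sup-norm and integral estimates}

\begin{proof}[Proof of Theorem \ref{sub}-(A)]
Take $Q=\overline Q_T$ and $g=|f|+C_H$. By \eqref{H1},
\[
\cL u\le g,\qquad \cL u+C_H|Du|^\gamma\ge-g .
\]
Duhamel's formula and Lemma \ref{minp} give, for every $\gamma>1$,
\begin{equation}\label{two}
-\cV G\le u\le\cV g,\qquad \|G\|_r+\|g\|_r\le C .
\end{equation}
If $\gamma<2s$, then $\mu<0$. Applying $P_\tau$ to \eqref{two} and using \eqref{pot}, we obtain (A) with $\beta=\mu$.
\end{proof}

If instead $\gamma\ge2s$, then $\mu>0$, and \eqref{two} and \eqref{sup} give
\begin{equation}\label{bounded}
\|u\|_{L^\infty(Q_T)}\le C .
\end{equation}

\subsection{H\"older regularity}
In this subsection $\gamma\ge2s$. Assumptions \eqref{H2} and \eqref{H3} enter only through the next inequality.

\begin{lemma}\label{lemH}
There are $c,C>0$, depending only on $C_H$ and $\gamma$, with the following property. If $\eps\in(0,\frac12]$ and $\omega(|x-y|)\le c\eps$, then for all $p,\xi\in\R^d$
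\[
H\big(x,(1-\eps)p+\eps\xi\big)-(1-\eps)H(y,p)\le\eps\big(C(1+|\xi|^\gamma)-c|p|^\gamma\big).
\]
\end{lemma}
\begin{proof}
For $\theta\in[0,\frac12]$ let $p_\theta=(1-\theta)p+\theta\xi$. Then $(1-\theta)(\xi-p)=\xi-p_\theta$ and $|p|\le2|p_\theta|+|\xi|$. By \eqref{H2} and Young's inequality, for a suitable $c>0$,
\begin{align*}
(1-\theta)^2\frac{d}{d\theta}\frac{H(x,p_\theta)}{1-\theta}
&=D_pH(x,p_\theta)\cdot(\xi-p_\theta)+H(x,p_\theta)\\
&\le C(1+|\xi|^\gamma)-\frac{|p_\theta|^\gamma}{2C_H}\le C(1+|\xi|^\gamma)-2c|p|^\gamma .
\end{align*}
Multiply by $(1-\eps)(1-\theta)^{-2}$, whose integral over $(0,\eps)$ is $\eps$, and integrate. This gives the claim for $y=x$, with $2c$ in place of $c$. By \eqref{H3}, replacing $H(x,p)$ with $H(y,p)$ costs at most $c\eps(1+|p|^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}-(B)]
Define
\[
\beta=\frac{\gamma\mu}{2s+(\gamma-1)\mu},\qquad\text{so that}\qquad 1+(1-\beta)(\gamma-1)=\frac{2s\beta}{\mu}.
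\]
As a function of $\mu\in[\beta_0,2s]$, the first expression increases strictly from $\beta_0$ to $1$. Thus $\beta\in(\beta_0,1)$. In view of \eqref{bounded}, it remains to bound
\[
N:=1+\sup_{t\in[0,T]}[u(t)]_\beta ,
\]
which is finite by \eqref{smooth}.

Let $\eps\in(0,\frac12]$, to be chosen at the end, and take $\rho_\eps\in(0,\eps]$ with $\omega(\rho_\eps)\le c\eps$. Only the constants written $C_\eps$ may depend on $\eps$, and no constant depends on $N$. Fix $t_1\in[1,T]$ and $h\in\R^d$ with $0<|h|\le\rho_\eps$. We introduce a length, a slope and a time:
\[
R=\frac{|h|}{\eps}\le1,\qquad\lambda=NR^{\beta-1}\ge1,\qquad\tau=R\lambda^{1-\gamma}\le1 .
\]
Since $N\ge1$, the choice of $\beta$ gives
\begin{equation}\label{scales}
\frac{|h|}{\tau}=\eps\lambda^{\gamma-1},\qquad\tau\lambda^\gamma=\lambda R=NR^\beta,\qquad\tau^{\mu/2s}\le R^\beta .
\end{equation}
We work in $Q=\T\times[t_0,t_1]$, where $t_0=t_1-\tau\ge0$.

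\smallskip
\textbf{Step 1.} \emph{An inequality for $z$.} Put $y=x+\frac{t-t_0}{\tau}h$, $\tilde u(x,t)=u(y,t)$ and $\tilde f(x,t)=f(y,t)$. Since $(-\Delta)^s$ commutes with translations,
\[
\cL\tilde u=\tilde f-H(y,D\tilde u)+\frac h\tau\cdot D\tilde u .
\]
Define $z$ by $u=(1-\eps)\tilde u+\eps z$, and note that $z(t_0)=u(t_0)$. Let $g=(|f|+|\tilde f|)/\eps$, so that $\|g\|_{L^q(Q)}\le2\Lambda/\eps$. We use Lemma \ref{lemH} with $p=D\tilde u$ and $\xi=Dz$, then \eqref{scales}, and then Young's inequality:
\begin{equation}\label{eqz}
\begin{aligned}
\cL z&=\frac{f-(1-\eps)\tilde f}{\eps}-\frac{H(x,Du)-(1-\eps)H(y,D\tilde u)}{\eps}-\frac{1-\eps}{\eps\tau}\,h\cdot D\tilde u\\
&\ge-g-C(1+|Dz|^\gamma)+c|D\tilde u|^\gamma-\lambda^{\gamma-1}|D\tilde u|\\
&\ge-g-C|Dz|^\gamma-C\lambda^\gamma .
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Comparison with a solution of the linear equation.} Let $v(t)=P_{t-t_0}\big(u(t_0)_R\big)$. By \eqref{moll},
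\[
\cL v=0,\qquad|Dv|\le C\lambda,\qquad|v(t_0)-u(t_0)|\le NR^\beta .
\]
Consider
\[
Z=z-v+NR^\beta+C_1\lambda^\gamma(t-t_0).
\]
We have $Z(t_0)\ge0$ and $|Dz|\le|DZ|+C\lambda$. Hence \eqref{eqz} gives $\cL Z+A|DZ|^\gamma\ge-g$, for $A$ and $C_1$ large enough in terms of the data. By Lemma \ref{minp} and \eqref{sup}, $Z\ge-C_\eps\tau^{\mu/2s}$. By \eqref{scales}, this implies
\begin{equation}\label{low}
z(x,t_1)\ge v(x,t_1)-CNR^\beta-C_\eps R^\beta .
\end{equation}
On the other hand, $\cL(u-v)\le|f|+C_H$. Duhamel's formula and \eqref{sup} give $u-v\le NR^\beta+C\tau^{\mu/2s}\le CNR^\beta$ in $Q$. Since $|v(x+h,t_1)-v(x,t_1)|\le C\lambda R=CNR^\beta$, we find
\begin{equation}\label{up}
\tilde u(x,t_1)=u(x+h,t_1)\le v(x,t_1)+CNR^\beta .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Absorption.} Subtracting \eqref{low} from \eqref{up}, and recalling that $R=|h|/\eps$, we obtain
\[
u(x+h,t_1)-u(x,t_1)=\eps(\tilde u-z)(x,t_1)\le\big(C_2\eps^{1-\beta}N+C_\eps\big)|h|^\beta ,
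\]
where $C_2$ depends only on the data. After enlarging $C_\eps$, the same bound on the increment holds for $|h|>\rho_\eps$ by \eqref{bounded}. It is trivial for $t_1\le1$. As $x$, $h$ and $t_1$ are arbitrary,
\[
N\le1+C_2\eps^{1-\beta}N+C_\eps .
\]
Choosing $\eps$ with $C_2\eps^{1-\beta}\le\frac12$ gives $N\le C$.
\end{proof}

\subsection{Maximal $L^q$-regularity}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases of Theorem \ref{sub} we have
\begin{equation}\label{grad}
\|DP_\tau u(t)\|_\infty\le C_3\tau^{\frac{\beta-1}{2s}},\qquad t\in[0,T],\ \tau\in(0,1].
\end{equation}
Indeed, $\|DK_\tau\|_1\le C\tau^{-1/2s}$ by \eqref{kernel}. In case (A) write $DP_\tau u=DK_{\tau/2}*P_{\tau/2}u$. In case (B) write $DP_\tau u=DK_\tau*(u-u_R)+P_\tau Du_R$ with $R=\tau^{1/2s}$, and use \eqref{moll}.

Let $X=1+\|\cL u\|_{L^q(Q_T)}$. Recall that $u=0$ for $t\le1$. For $t\ge1$ and $\tau\in(0,1]$, Duhamel's formula gives
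\[
Du(t)=DP_\tau u(t-\tau)+\int_0^\tau DK_\sigma*\cL u(t-\sigma)\,d\sigma .
\]
Given $\ell\ge1$, take $\tau=\ell^{-2s/(1-\beta)}$. By \eqref{grad}, the first term is bounded by $C_3\ell$. By \eqref{kernel}, the second has space-time $L^q$ norm at most $C\tau^{\frac{2s-1}{2s}}X=C\ell^{-\frac{2s-1}{1-\beta}}X$. Chebyshev's inequality yields
\[
\big|\{|Du|>2C_3\ell\}\big|\le CX^q\ell^{-\Gamma q},\qquad
\Gamma:=1+\frac{2s-1}{1-\beta}>1+\frac{2s-1}{1-\beta_0}=\gamma .
\]
We use this for $\ell\ge\ell_0:=X^{1/\Gamma}$, and the trivial bound $|Q_T|$ for $\ell<\ell_0$. Then
\begin{equation}\label{final}
\iint_{Q_T}|Du|^{\gamma q}\,dxdt\le C\ell_0^{\gamma q}+CX^q\int_{\ell_0}^\infty\ell^{(\gamma-\Gamma)q-1}d\ell\le CX^{\gamma q/\Gamma}.
\end{equation}
The equation and \eqref{H1} now give
\[
X\le1+\|f\|_q+\|H(x,Du)\|_q\le C+CX^{\gamma/\Gamma}.
\]
Since $\gamma<\Gamma$, it follows that $X\le C$. Then \eqref{final} bounds $\||Du|^\gamma\|_{L^q(Q_T)}$, and Theorem \ref{linear} bounds $\|u\|_{\cH_q^{2s}(Q_T)}$.
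\end{proof}

\end{document}
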